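\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\Info}{\mathsf{I}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Explicit optimal moduli for the Chung--Diaconis--Graham process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Chung--Diaconis--Graham process doubles a residue modulo an odd integer $q$ and then adds $-1$, $0$, or $1$ at random.
For almost all $q$, it is known to exhibit cutoff at time $(1.01136\ldots)\log_2q$, and no modulus is faster to leading order.
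The proofs average over $q$ and do not identify a fast modulus.
We construct explicit moduli for which the process exhibits cutoff at this optimal time.
This solves a problem that goes back to the work of Chung, Diaconis, and Graham.
By the same method, we show that there is a sequence of odd moduli along which the process mixes in time of order $\log q$ and does not exhibit cutoff.
\end{abstract}

\section{Introduction}\label{sec:intro}

A deterministic move between the steps of a random walk can greatly accelerate its convergence to equilibrium; see Chatterjee and Diaconis \cite{CD20}.
The basic example is the process
\begin{equation}\label{eq:process}
y\longmapsto 2y+b\pmod q,
\end{equation}
where $q$ is odd and the steps $b$ are independent and uniformly distributed on $\{-1,0,1\}$.
Without the doubling, the mixing time is of order $q^2$.
Throughout, logarithms and entropies are in base two.

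In 1987, Chung, Diaconis, and Graham \cite{CDG87} introduced \eqref{eq:process} as a model of a random number generator.
They proved that it mixes in $O(\log q\log\log q)$ steps for every odd $q$, that this order is attained for $q=2^n-1$, and that $1.02\log q$ steps suffice for almost all odd $q$.
The last result is proved by averaging over $q$.
As Diaconis points out in \cite[Chapter~3C]{Dia88}, it supplies no explicit sequence of fast moduli.
We state the resulting problem as follows.

\begin{problem}\label{prob:explicit}
Find an explicit sequence of odd moduli $q\to\infty$ for which the process \eqref{eq:process} mixes in $O(\log q)$ steps, and if possible as quickly as it does for almost all moduli.
\end{problem}

The typical modulus is now well understood.
Hildebrand \cite{Hil09} showed that $1.004\log q$ steps do not suffice.
Eberhard and Varj\'u \cite{EV21} found the exact constant, $1.01136\ldots$, and proved that almost all odd moduli exhibit the cutoff phenomenon of Aldous and Diaconis \cite{AD86}.
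Their upper bound uses the large sieve, so it is again an average over $q$.
The related results of Breuillard and Varj\'u \cite{BV22} concern most primes and most multipliers.
He, Pham, and Xu \cite{HPX22} obtained mixing in $O(\log q)$ steps for every prime $q$, but for a different chain, in which doubling is replaced with inversion.
For \eqref{eq:process}, we know of no earlier solution to either part of Problem~\ref{prob:explicit}.

We solve both parts (Theorem~\ref{thm:main}).
It is also natural to ask whether cutoff holds for all odd moduli, at a time that is allowed to depend on the arithmetic of $q$.
We show that it does not (Theorem~\ref{thm:nocutoff}).

Let us fix the notation.
For random variables $Y$ and $Y'$ with values in the same set, $\Delta(Y,Y')$ is the total variation distance between their laws.
If $Y$ takes values in a finite abelian group, then $\Delta(Y)$ is the distance between its law and the uniform distribution on that group.
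Let $b_0,b_1,\dots$ be independent and uniformly distributed on $\{-1,0,1\}$, and let
\[
X_t=\sum_{i<t}2^ib_i\qquad\text{and}\qquad d_q(t)=\Delta(X_t\bmod q).
\]
After $t$ steps from any starting point, the process \eqref{eq:process} has the law of a translate of $X_t\bmod q$.
Thus $d_q(t)$ is its distance from equilibrium.
This function is non-increasing, and we extend it to real $t$ by rounding down.
Along a sequence of moduli, the process exhibits \textbf{cutoff} at time $\tau=\tau(q)$ if $d_q((1-\delta)\tau)\to1$ and $d_q((1+\delta)\tau)\to0$ for every fixed $\delta\in(0,1)$.
We write $[T]=\{0,\dots,T-1\}$, and $\Ent$ and $\Info$ denote entropy and mutual information.
The letter $C$ stands for absolute constants, not always the same.

The sequence $\Ent(X_t)$ is subadditive, and the \textbf{entropy rate} of the process is
\[
h=\lim_{t\to\infty}\frac{\Ent(X_t)}t=\inf_{t\ge1}\frac{\Ent(X_t)}t.
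\]
Hare, Hare, Morris, and Shen \cite{HHMS19} computed that $h=0.98876\ldots$, so $1/h=1.01136\ldots$.
By \cite[Theorem~1.1(i)]{EV21}, for every fixed $\delta\in(0,1)$ we have
\begin{equation}\label{eq:lower}
d_q\Bigl((1-\delta)\frac{\log q}h\Bigr)\to1\qquad\text{as }q\to\infty,
\end{equation}
with no exceptional moduli.
Our first theorem matches this bound.

\begin{theorem}\label{thm:main}
There are odd integers $q_n$, defined for all sufficiently large $n$, with the following properties.
\begin{enumerate}
\item[(i)] We have $\log q_n\sim n$, and a deterministic algorithm lists the positions of the non-zero binary digits of $q_n$ in time $n^{o(1)}$.
\item[(ii)] Every odd $q$ with $q_n\le q\le q_n+2^{n^{1/4}}$ satisfies
\[
d_q\biggl(\Bigl(\frac1h+\frac C{\log\log n}\Bigr)\log q\biggr)\le n^{-1/9}.
\]
\end{enumerate}
In particular, along any sequence of such moduli, the process exhibits cutoff at time $(\log q)/h$.
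\end{theorem}

The moduli are explicit in the algorithmic sense of~(i), rather than being given by a closed formula.
The number $q_n$ has $O(\log^3n)$ non-zero binary digits, and its construction involves a search in a finite field with $n^{o(1)}$ elements.
We do not prove that the intervals in~(ii) contain primes.

Our second theorem shows that the exceptional set in the theorem of Eberhard and Varj\'u cannot be removed by adjusting the cutoff time.

\begin{theorem}\label{thm:nocutoff}
There is a sequence of odd moduli $q\to\infty$ such that, for every fixed $c\in(3,7/2)$,
\[
\frac18-o(1)\le d_q(c\log q)\le\frac12+o(1).
\]
In particular, the process does not exhibit cutoff along this sequence or along any of its subsequences.
\end{theorem}

Both proofs use moduli of the form $q=P(2^m)$, where $P$ is a monic polynomial whose degree $N$ is much smaller than $m$.
We cut the sequence of steps into rows of length $m$, and read the resulting array by columns.
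This lifts the process to the ring $\Z[x]/(P)$, where a column affects only the binary digits at its own place and above.
We can therefore reveal the digits one place at a time.
At each place, every row contributes a bit whose conditional entropy is close to $h$, and these bits are combined by reduction modulo $P$ over $\F_2$.
For a suitable $P$, slightly more than $N/h$ rows make the result almost uniform.
The choice of $P$ is a problem about short binary codes, and it is small enough to be solved deterministically.

This argument does not control the lowest digits, or the carries between the rows.
Both difficulties disappear after we add a small amount of uniform noise.
To justify adding the noise, we show that deleting an entire row barely reduces the entropy of the lifted process.
It follows that some step in that row has very little influence, and by moving the array along the time axis we find that the law of the process is almost invariant under all the translations that make up the noise.

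For Theorem~\ref{thm:nocutoff}, we take $N=1$.
We choose $m$ so that, with three rows, each half of the columns is at a moderate distance from uniform.
The fourth row then needs $m/2$ steps to reach the second half.

Section~\ref{sec:folding} describes the lift and the addition of noise.
Section~\ref{sec:digits} gives a criterion for fast mixing in terms of $P$ modulo $2$, and Section~\ref{sec:polynomial} constructs a polynomial that satisfies it.
Section~\ref{sec:proofs} contains the proofs of the two theorems.

\section{Rows, columns, and noise}\label{sec:folding}

This section collects the estimates that are common to the two theorems.
We often use the fact that total variation distance does not increase when we apply the same map to two random variables, or add the same independent random variable to both.

Let $P\in\Z[x]$ be monic of degree $N\ge1$, with non-negative coefficients and odd constant term.
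Let $\Lambda\ge2$ be one more than its largest coefficient.
We identify $R=\Z[x]/(P)$ with $\Z^N$ through the basis $1,x,\dots,x^{N-1}$.
Integer parts and residues of elements of $R$ are taken coordinatewise, and $\|\cdot\|$ is the maximum norm.
Then $\|xy\|\le\Lambda\|y\|$ for all $y\in R$.
For an integer $m\ge1$, the number $q=P(2^m)$ is odd, and
\begin{equation}\label{eq:size}
2^{Nm}\le q\le2^{Nm}(1+2\Lambda2^{-m}).
\end{equation}
Let $\pi\colon R\to\Z/q\Z$ be the ring homomorphism with $\pi(x)=2^m$.
This representation of residues is familiar from arithmetic with generalised Mersenne numbers \cite{Sol99}.

Let $b_{j,a}$, for $j,a\ge0$, be independent copies of $b_0$.
We call $j$ the \textbf{row} and $a$ the \textbf{column} of $b_{j,a}$.
For $J\subseteq[T]$ and $k\ge0$, let
\[
W_k^J=\sum_{j\in J}\sum_{a<k}2^ax^jb_{j,a}\in R,\qquad\text{so that}\qquad\|W_k^J\|\le2^k\Lambda^T.
\]
Suppose that $k\le m$, $i\ge0$, and $t\ge i+(T-1)m+k$.
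The numbers $i+jm+a$ with $j<T$ and $a<k$ are then distinct and smaller than $t$, and hence
\begin{equation}\label{eq:summand}
X_t\bmod q\quad\text{has the law of}\quad2^i\pi\bigl(W_k^{[T]}\bigr)+Y,\quad\text{with $Y$ independent of $W_k^{[T]}$.}
\end{equation}

For an integer $s\ge1$, the \textbf{noise} $U$ is uniformly distributed on $[2^s]^N\subseteq R$, independently of everything else.
For every $y\in R$, we have
\begin{equation}\label{eq:box}
\Delta(U+y,U)\le N\|y\|2^{-s}.
\end{equation}
Moreover, $U$ is the sum of a random subset of the elements $2^ax^j$ with $a<s$ and $j<N$.
If $\psi$ is an additive homomorphism from $R$ to an abelian group, and $Y$ is a random element of that group, then the triangle inequality gives
\begin{equation}\label{eq:add-noise}
\Delta\bigl(Y+\psi(U),Y\bigr)\le\sum_{j<N}\sum_{a<s}\Delta\bigl(Y+\psi(2^ax^j),Y\bigr).
\end{equation}

In the presence of noise, reduction modulo $q$ can be compared with coordinatewise reduction modulo $2^m$.

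\begin{lemma}\label{lem:unfold}
Let $s\le m$ and $A\ge1$, and let $W$ be a random element of $R$ with $\|W\|\le2^mA$.
Then
\[
\bigl|\Delta\bigl(\pi(W+U)\bigr)-\Delta\bigl((W+U)\bmod2^m\bigr)\bigr|\le CN\Lambda A2^{-s}.
\]
\end{lemma}

\begin{proof}
Write each $y\in R$ as $v(y)+2^mc(y)$ with $v(y)\in[2^m]^N$, and let $\iota(y)=\pi(v(y))$.
By \eqref{eq:size}, the map $\iota$ induces an injection from $R/2^mR$ to $\Z/q\Z$, whose image omits a proportion at most $2\Lambda2^{-m}$ of the residues.
Hence $\Delta(\iota(W+U))$ and $\Delta((W+U)\bmod2^m)$ differ by at most $2\Lambda2^{-s}$.
It remains to bound $\Delta(\pi(w+U),\iota(w+U))$ for a fixed $w$ with $\|w\|\le2^mA$.

Let $Q=w+[2^s]^N$ and $\Phi(y)=y+x\,c(y)$.
For $y\in Q$, we have $\|c(y)\|\le3A$, so $\|x\,c(y)\|\le3\Lambda A$.
Call $y\in Q$ \textit{good} if $y+z\in Q$ and $c(y+z)=c(y)$ whenever $\|z\|\le3\Lambda A$.
Since $s\le m$, the range of each coordinate in $Q$ splits into at most two intervals on which the corresponding coordinate of $c$ is constant.
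The proportion of points of $Q$ that are not good is therefore at most $12N\Lambda A2^{-s}$.

If $y$ is good, then $\Phi(y)\in Q$ and $c(\Phi(y))=c(y)$.
Thus $\Phi$ is injective on the good points, and for these points
\[
\iota(\Phi(y))=\pi\bigl(v(y)+x\,c(y)\bigr)=\pi\bigl(v(y)+2^mc(y)\bigr)=\pi(y).
\]
Extend this injection to a permutation of $Q$.
The permutation preserves the law of $w+U$, so it couples $\pi(w+U)$ and $\iota(w+U)$ with probability of disagreement at most $12N\Lambda A2^{-s}$.
\end{proof}

For integers $0\le r\le k$, we say that a random element $W$ of $R$ is \textbf{$(r,k,\varepsilon)$-flat} if
\[
\Delta\bigl(\lfloor W/2^r\rfloor\bmod2^{k-r}\bigr)\le\varepsilon.
\]
This means that the binary digits of $W$ at the places $r,\dots,k-1$ are jointly almost uniform.

\begin{lemma}\label{lem:flat}
If $W$ is $(r,k,\varepsilon)$-flat, then
\[
\Ent(W)\ge Nk-Nr-Nk\varepsilon-1\qquad\text{and}\qquad\Delta\bigl((W+U)\bmod2^k\bigr)\le\varepsilon+N2^{r-s}.
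\]
\end{lemma}

\begin{proof}
Write $W=v+2^rV$ with $v\in[2^r]^N$.
We can couple $V\bmod2^{k-r}$ with a uniform random variable so that they differ with probability at most $\varepsilon$.
Fano's inequality gives $N(k-r)\le\Ent(W)+1+\varepsilon N(k-r)$, which implies the first bound.
Next, let $v'$ be uniform on $[2^r]^N$ and independent of $(W,U)$.
Conditioning on $(W,v')$ and using \eqref{eq:box}, we get $\Delta(W+U,v'+2^rV+U)\le N2^{r-s}$.
The second bound follows, since $\Delta((v'+2^rV)\bmod2^k)\le\varepsilon$.
\end{proof}

The last lemma of this section supplies the translations needed in \eqref{eq:add-noise}.

\begin{lemma}\label{lem:shift}
Let $j\in[T]$, $k\ge1$, and $D\ge0$, and suppose that $\Ent\bigl(W_k^{[T]\setminus\{j\}}\bigr)\ge Nk-D$.
Then there is $a\in[k]$ such that
\[
\Delta\bigl(W_k^{[T]}+2^ax^j,\,W_k^{[T]}\bigr)\le C\Bigl(\frac{D+NT\log\Lambda}k\Bigr)^{1/2}.
\]
\end{lemma}

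\begin{proof}
Let $W=W_k^{[T]}$.
It takes at most $(2^{k+1}\Lambda^T+1)^N$ values, so $\Ent(W)\le Nk+3NT\log\Lambda$.
Its conditional entropy given row $j$ is $\Ent\bigl(W_k^{[T]\setminus\{j\}}\bigr)$.
As the entries of this row are independent,
\[
\sum_{a<k}\Info(b_{j,a};W)\le\Info\bigl((b_{j,a})_{a<k};W\bigr)\le D+3NT\log\Lambda.
\]
Choose $a$ for which $I=\Info(b_{j,a};W)$ is smallest.
Let $W^{(b)}$ have the conditional law of $W$ given $b_{j,a}=b$.
The relative entropies of the three variables $W^{(b)}$ with respect to $W$ have average $I$, so $\Delta(W^{(b)},W)\le C\sqrt I$ by Pinsker's inequality.
Since $W^{(1)}$ has the law of $W^{(0)}+2^ax^j$, we obtain
\[
\Delta(W+2^ax^j,W)\le\Delta(W,W^{(0)})+\Delta(W^{(1)},W)\le C\sqrt I.\qedhere
\]
\end{proof}

\section{Binary digits and a mixing criterion}\label{sec:digits}

We now reduce fast mixing modulo $P(2^m)$ to a property of $P$ over $\F_2$.
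For an integer $r\ge0$, let
\begin{equation}\label{eq:source}
S=X_{r+1}\bmod2^r\in[2^r]\qquad\text{and}\qquad Z=\lfloor X_{r+1}/2^r\rfloor\bmod2.
\end{equation}
Thus $Z$ is a binary digit of a single row, and $S$ consists of the digits below it.
The next estimate is of the type introduced by Birch \cite{Bir62} for functions of Markov chains.

\begin{lemma}\label{lem:digit}
We have $\Ent(Z\mid S)\ge h-1/(r+1)$.
\end{lemma}

\begin{proof}
Write $h_r=\Ent(Z\mid S)$, so that
\[
h_r=\Ent\bigl(X_{r+1}\bmod2^{r+1}\bigm|X_{r+1}\bmod2^r\bigr)=\Ent(X_{r+1}\bmod2^{r+1})-\Ent(X_r\bmod2^r).
\]
We have $X_{r+2}=b_0+2X'_{r+1}$, where $X'_{r+1}$ is a copy of $X_{r+1}$ independent of $b_0$.
Conditioning also on $b_0$ in the first expression for $h_{r+1}$ therefore gives $h_{r+1}\ge h_r$.
Since $|X_{r+1}|<2^{r+1}$, each residue class modulo $2^{r+1}$ contains at most two values of $X_{r+1}$.
It follows that
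\[
(r+1)h_r\ge h_0+\dots+h_r=\Ent(X_{r+1}\bmod2^{r+1})\ge\Ent(X_{r+1})-1\ge(r+1)h-1.\qedhere
\]
\end{proof}

Let $(S_j,Z_j)$, for $j\ge0$, be independent copies of $(S,Z)$.
We write $\Delta(Y\mid\mathcal F)$ for the distance between the conditional law of $Y$ given $\mathcal F$ and the uniform distribution.
The \textbf{extraction error} of $P$ on a set of rows $J$ is
\[
\delta_r(P,J)=\E\,\Delta\Bigl(\sum_{j\in J}Z_jx^j\Bigm|(S_j)_{j\in J}\Bigr),
\]
where the sum is taken in $R/2R$.
It depends on $P$ only through its reduction modulo $2$.

\begin{lemma}\label{lem:columns}
For $k\ge r$, the random variable $W_k^J$ is $\bigl(r,k,k\,\delta_r(P,J)\bigr)$-flat.
\end{lemma}

\begin{proof}
Let $O_a=\lfloor W_k^J/2^a\rfloor\bmod2\in R/2R$, and fix $a$ with $r\le a<k$.
For each $j\in J$, define $(S_j,Z_j)$ by \eqref{eq:source}, with $\sum_{i=0}^r2^ib_{j,a-r+i}$ in place of $X_{r+1}$.
These pairs are independent of each other and of $W_{a-r}^J$, and
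\[
W_k^J\equiv W_{a-r}^J+2^{a-r}\sum_{j\in J}S_jx^j+2^a\sum_{j\in J}Z_jx^j\pmod{2^{a+1}R}.
\]
Let $\mathcal F$ be generated by $W_{a-r}^J$ and $(S_j)_{j\in J}$.
By this congruence, $O_0,\dots,O_{a-1}$ are $\mathcal F$-measurable, and so is $O_a-\sum_jZ_jx^j$.
Hence $\E\,\Delta(O_a\mid\mathcal F)=\delta_r(P,J)$, and by convexity $\E\,\Delta(O_a\mid O_r,\dots,O_{a-1})\le\delta_r(P,J)$.
Therefore
\[
\Delta\bigl((O_r,\dots,O_a)\bigr)\le\Delta\bigl((O_r,\dots,O_{a-1})\bigr)+\delta_r(P,J),
\]
and the lemma follows by induction on $a$.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $T\ge N$, and suppose that $\delta_r(P,[T]\setminus\{j\})\le m^{-2}$ for every $j\in[N]$.
Let $q=P(2^m)$ and $L=r+T\log\Lambda+\log m$.
Then
\[
d_q\bigl((T+2)m\bigr)\le C(NL)^{3/2}m^{-1/2}.
\]
\end{proposition}

\begin{proof}
Take $s=\lceil2L\rceil$.
If $s>m$, then $L>m/3$ and the bound is trivial, so we assume that $s\le m$.
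Let $W=W_m^{[T]}$ and $X=X_{(T+2)m}\bmod q$.

By Lemma~\ref{lem:columns}, the variable $W_m^{[T]\setminus\{j\}}$ is $(r,m,1/m)$-flat for every $j\in[N]$.
By Lemma~\ref{lem:flat}, we may apply Lemma~\ref{lem:shift} with $D=Nr+N+1$.
This gives $a_j\in[m]$ such that
\[
\Delta(W+2^{a_j}x^j,W)\le\eta,\qquad\text{where }\eta=C(NL/m)^{1/2}.
\]
For $a\in[s]$, the number $i=m+a-a_j$ lies between $0$ and $2m$.
Applying \eqref{eq:summand} with this $i$ and with $k=m$, we obtain $\Delta\bigl(X+2^m\pi(2^ax^j),X\bigr)\le\eta$.
By \eqref{eq:add-noise},
\[
\Delta\bigl(X+2^m\pi(U),X\bigr)\le Ns\eta\le C(NL)^{3/2}m^{-1/2}.
\]

We now apply \eqref{eq:summand} with $i=m$.
Multiplication by $2^m$ permutes $\Z/q\Z$, so Lemma~\ref{lem:unfold}, with $A=\Lambda^T$, gives
\[
\Delta\bigl(X+2^m\pi(U)\bigr)\le\Delta\bigl(\pi(W+U)\bigr)\le\Delta\bigl((W+U)\bmod2^m\bigr)+CN\Lambda^{T+1}2^{-s}.
\]
Since $W$ is the sum of $W_m^{[T]\setminus\{0\}}$ and an independent variable, Lemma~\ref{lem:flat} bounds the first term on the right by $1/m+N2^{r-s}$.
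By the choice of $s$, the whole right-hand side is at most $CN/m$.
The triangle inequality completes the proof.
\end{proof}

\section{Construction of the polynomial}\label{sec:polynomial}

Our aim is a polynomial with very small extraction error and with $T/N$ close to $1/h$.
We obtain it by concatenation in the sense of Forney \cite{For66}, using a short inner code found by search and an outer Reed--Solomon code.
The observation that such a concatenation can be described by a single polynomial goes back to Berlekamp and Justesen \cite{BJ74}.

In this section, $r$ is a sufficiently large integer, and
\[
g=r^5,\qquad M=2^r-1,\qquad F=\F_{2^g}.
\]
Since $r$ divides $g$, the number $M$ divides $|F^\times|$.
Let $\mathcal A$ be the set of $M$th powers in $F^\times$ that lie in no proper subfield of $F$.
It is invariant under Galois conjugation, and
\[
|\mathcal A|\ge\frac{2^g-1}M-2^{g/2+1}\ge2^{g-r-1}.
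\]
For $\alpha\in F$ and $K\ge1$, let
\[
\varepsilon_K(\alpha)=\E\,\Delta\Bigl(\sum_{i<K}Z_i\alpha^i\Bigm|S_0,\dots,S_{K-1}\Bigr),
\]
where the sum is taken in $F$.
The following lemma provides the inner code.
Its proof is an analogue over $\F_2[x]$ of the truncation and large sieve argument of Eberhard and Varj\'u \cite[Section~5]{EV21}.

\begin{lemma}\label{lem:inner}
Let $K=\lceil g/(h-4/r)\rceil$.
Then $\varepsilon_K(\alpha)\le r^{-2}$ for some $\alpha\in\mathcal A$.
\end{lemma}

\begin{proof}
As $1/2<h<1$, we have $g\le K\le2g$.
Let $p$ be the conditional law of $(Z_i)_{i<K}$ given $(S_i)_{i<K}$, regarded as a random function on $\F_2^K$.
The variable $-\log p(Z_0,\dots,Z_{K-1})$ is a sum of $K$ independent terms.
Each has mean at least $h-1/r$, by Lemma~\ref{lem:digit}, and second moment at most $2\max_{0<y\le1}y\log^2y<3$.
Let
\[
\theta=K(h-2/r)\ge g+2r^4,
\]
and let $f(z)=p(z)$ if $p(z)\le2^{-\theta}$ and $f(z)=0$ otherwise.
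Then $\sum_zf(z)^2\le2^{-\theta}$, and Chebyshev's inequality gives
\begin{equation}\label{eq:mass}
\E\Bigl[1-\sum_zf(z)\Bigr]\le\frac{3r^2}K\le3r^{-3}.
\end{equation}

Let $\mathcal A'$ contain one element from each Galois orbit in $\mathcal A$, so that $|\mathcal A'|\ge2^{g-r-1}/g$.
Let $\Tr$ be the trace from $F$ to $\F_2$.
The sequences $(\Tr(\lambda\alpha^i))_{i<2g}$, for $\alpha\in\mathcal A'$ and $\lambda\in F^\times$, are distinct.
Indeed, the difference of two of them is a non-trivial linear combination of at most $2g$ geometric sequences with distinct ratios, and these are linearly independent by the Vandermonde determinant.
Consequently, each element of $\F_2^K$ equals $w(\alpha,\lambda)=(\Tr(\lambda\alpha^i))_{i<K}$ for at most $2^{2g-K}$ such pairs.
Writing $\widehat f(w)=\sum_zf(z)(-1)^{w\cdot z}$, we deduce from Parseval's identity that
\[
\sum_{\alpha\in\mathcal A'}\sum_{\lambda\ne0}\widehat f\bigl(w(\alpha,\lambda)\bigr)^2\le2^{2g-K}\cdot2^K\sum_zf(z)^2\le2^{2g-\theta}.
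\]
Hence there is $\alpha\in\mathcal A'$ such that
\[
\E\sum_{\lambda\ne0}\widehat f\bigl(w(\alpha,\lambda)\bigr)^2\le g\,2^{r+1-2r^4}.
\]
The numbers $\widehat f(w(\alpha,\lambda))$ are the Fourier coefficients of the image of the measure $f$ under $z\mapsto\sum_iz_i\alpha^i$.
By the Cauchy--Schwarz inequality, the squared $\ell^1$ distance between this image and the uniform measure of the same mass is at most the sum over $\lambda\ne0$ above.
Together with \eqref{eq:mass}, this gives
\[
\varepsilon_K(\alpha)\le3r^{-3}+\bigl(g\,2^{r+1-2r^4}\bigr)^{1/2}\le r^{-2}.\qedhere
\]
\end{proof}

The outer code makes the error exponentially small and allows a row to be deleted.
We use it as a resilient function, as in Chor et al.\ \cite{CGH85}: its output is uniform whenever sufficiently many of its inputs are.

\begin{proposition}\label{prop:polynomial}
There are a monic polynomial $P$ of degree $N$, with coefficients in $\{0,1\}$ and $P(0)=1$, and an integer $T$, such that
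\[
r\le N\le T\le2^{r+1}r^5,\qquad\frac TN\le\frac1h+\frac Cr,\qquad\text{and}\qquad\delta_r\bigl(P,[T]\setminus\{j\}\bigr)\le2^{-M/r}\quad\text{for all }j\in[T].
\]
They can be computed deterministically from $r$ in time $2^{O(r^6)}$.
\end{proposition}

\begin{proof}
Let $K$ be the least integer with $K\ge g$ for which some $\alpha\in\mathcal A$ satisfies $\varepsilon_K(\alpha)\le r^{-2}$, and take the first such $\alpha$ in a fixed ordering of $F$.
By Lemma~\ref{lem:inner}, we have $K\le\lceil g/(h-4/r)\rceil\le2g$.
Choose $\gamma\in F$ with $\gamma^M=\alpha$, and $\zeta\in F^\times$ of order $M$.
Let $M_0=\lceil M/r\rceil$.

Each element $\gamma\zeta^k$ generates $F$, because its $M$th power does.
If $\gamma\zeta^k=(\gamma\zeta^{k'})^{2^i}$ with $0\le i<g$, then $\alpha=\alpha^{2^i}$, which forces $i=0$.
The elements $\gamma\zeta^k$ with $k\in[M-M_0]$ therefore have distinct minimal polynomials over $\F_2$, each of degree $g$.
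Let $P$ be the product of these polynomials, lifted to have coefficients in $\{0,1\}$.
Then $P(0)=1$ and $N=g(M-M_0)$, and evaluation at these elements is an isomorphism from $R/2R$ to $F^{M-M_0}$.
We take $T=KM$, and the bounds on $N$ and $T$ follow.
Each rational number $\varepsilon_K(\alpha)$ can be computed exactly by listing the $3^{(r+1)K}$ values of the underlying steps.
Since $|F|=2^{r^5}$, the whole construction takes time $2^{O(r^6)}$.

Fix $j\in[T]$, replace $Z_j$ with zero, and let $l_0=j\bmod M$.
The value of $\sum_{i<T}Z_ix^i$ at $\gamma\zeta^k$ is
\begin{equation}\label{eq:outer}
\sum_{l<M}\zeta^{kl}\gamma^lV_l,\qquad\text{where }V_l=\sum_{i<K}Z_{l+Mi}\alpha^i.
\end{equation}
Any $M-M_0$ columns of the matrix $(\zeta^{kl}\gamma^l)_{k<M-M_0,\,l<M}$ form an invertible matrix, again by the Vandermonde determinant.

Condition on all the $S_i$.
The variables $V_l$ are then independent.
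For $l\ne l_0$, write the conditional law of $V_l$ as the uniform distribution plus a signed measure $\sigma_l$ of total mass zero.
The norms $\|\sigma_l\|_1$ are independent random variables, each with mean $2\varepsilon_K(\alpha)\le2r^{-2}$.
Expand the joint conditional law of the $V_l$ as a sum over the sets $I\subseteq[M]\setminus\{l_0\}$, taking the factor $\sigma_l$ for $l\in I$ and the uniform factor for $l\notin I\cup\{l_0\}$.
If $|I|<M_0$, then there are at least $M-M_0$ uniform factors.
The image of the corresponding term under \eqref{eq:outer} is then the uniform distribution multiplied by the total mass of the term, which is one for $I=\varnothing$ and zero otherwise.
Bounding the remaining terms by their norms, we conclude that
\[
\delta_r\bigl(P,[T]\setminus\{j\}\bigr)\le\sum_{i\ge M_0}\binom Mi\Bigl(\frac2{r^2}\Bigr)^i\le\sum_{i\ge M_0}\Bigl(\frac{6M}{ir^2}\Bigr)^i\le\sum_{i\ge M_0}\Bigl(\frac6r\Bigr)^i\le2^{-M_0}.\qedhere
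\]
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

Theorem~\ref{thm:main} now follows from Propositions~\ref{prop:criterion} and~\ref{prop:polynomial}.
After proving it, we turn to linear polynomials and to Theorem~\ref{thm:nocutoff}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r=\lceil2\log\log n\rceil$, and take $P$, $N$, and $T$ from Proposition~\ref{prop:polynomial}.
For large $n$, we have $T\le\log^3n$ and $M/r\ge2\log n$.
Let
\[
m=\lfloor n/N\rfloor\qquad\text{and}\qquad q_n=P(2^m).
\]
The non-zero binary digits of $q_n$ are at the places $jm$ for which $x^j$ occurs in $P$.
Since $2^{O(r^6)}=n^{o(1)}$, and $\log q_n\sim n$ by \eqref{eq:size}, part~(i) holds.

Let $q$ be as in~(ii), and let $\widetilde P=P+q-q_n$.
Then $q=\widetilde P(2^m)$ and $\widetilde P\equiv P\pmod2$, so
\[
\delta_r\bigl(\widetilde P,[T]\setminus\{j\}\bigr)\le2^{-M/r}\le m^{-2}\qquad\text{for every }j\in[T].
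\]
For the polynomial $\widetilde P$, we have $\log\Lambda\le n^{1/4}+1$, and hence $L\le n^{1/4+o(1)}$ in Proposition~\ref{prop:criterion}.
As $m=n^{1-o(1)}$, that proposition gives
\[
d_q\bigl((T+2)m\bigr)\le n^{3/8-1/2+o(1)}\le n^{-1/9}.
\]
Finally, $Nm\le\log q$ and $(T+2)/N\le1/h+C/r$.
This proves~(ii), and cutoff follows from \eqref{eq:lower}.
\end{proof}

In the rest of the paper, $P=x+u$ for an odd positive integer $u$.
Thus $N=1$, $R=\Z$, $x=-u$, and $\Lambda=u+1$.
We write $\e(\theta)=\exp(2\pi i\theta)$, and let
\[
\varphi(\theta)=\E\,\e(\theta b_0)=\frac{1+2\cos2\pi\theta}3\qquad\text{and}\qquad\varphi_k(\theta)=\E\,\e(\theta X_k)=\prod_{a<k}\varphi(2^a\theta).
\]
For a suitable $u$, two rows already produce almost uniform digits over a long range of columns.

\begin{lemma}\label{lem:multiplier}
For every integer $\ell\ge1$, there is an odd $u$ with $0<u<4^\ell$ such that $W_k^{\{1,2\}}$ is $\bigl(\ell,k,16k(8/9)^\ell\bigr)$-flat for every positive multiple $k$ of $\ell$.
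\end{lemma}

\begin{proof}
We use the counting of digit changes from \cite{CDG87}.
For $\xi\in[2^k]$, write $\xi/2^k=0.\xi_1\cdots\xi_k$ in binary, and let $\xi_{k+1}=0$.
If $\xi_{a+1}\ne\xi_{a+2}$, then the fractional part of $2^a\xi/2^k$ lies in $[1/4,3/4]$, where $|\varphi|\le1/3$.
Since $\xi$ is determined by the set of such $a\in[k]$, we have $\sum_\xi|\varphi_k(\xi/2^k)|\le(4/3)^k$.
Let
\[
\delta(u)=\sum_{k=\ell+1}^{2\ell}\ \sum_{\xi\in[2^k]\text{ odd}}\bigl|\varphi_k(\xi/2^k)\,\varphi_k(u\xi/2^k)\bigr|.
\]
If $u$ is a uniformly chosen odd element of $[4^\ell]$, then $u\xi$ is uniform on the odd residues modulo $2^k$ in each term.
The average of $\delta(u)$ is therefore at most $\sum_{k>\ell}2^{1-k}(4/3)^{2k}=16(8/9)^\ell$, and we fix $u$ for which $\delta(u)$ is at most this average.

Write $V_k=W_k^{\{1,2\}}$, and let $\Theta$ be an independent uniform element of $[2^\ell]$.
The characters of $\Z/4^\ell\Z$ that are non-trivial on the multiples of $2^\ell$ are $y\mapsto\e(\xi y/2^k)$, with $\xi$ odd and $\ell<k\le2\ell$.
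For these characters,
\[
\E\,\e(\xi V_{2\ell}/2^k)=\varphi_k(u\xi/2^k)\,\varphi_k(u^2\xi/2^k).
\]
Multiplication by $u$ permutes the odd residues, so the absolute values of these coefficients sum to $\delta(u)$.
By Fourier inversion, the laws of $V_{2\ell}$ and $V_{2\ell}+2^\ell\Theta$ modulo $4^\ell$ are within distance $\delta(u)$.

Now let $k$ be a multiple of $\ell$, and let $O_a=\lfloor V_k/2^{a\ell}\rfloor\bmod2^\ell$.
For $1\le a<k/\ell$, we have
\[
V_k\equiv V_{(a-1)\ell}+2^{(a-1)\ell}V'_{2\ell}\pmod{2^{(a+1)\ell}},
\]
where $V'_{2\ell}$ is a copy of $V_{2\ell}$ independent of the first term.
Adding $2^{a\ell}\Theta$ thus changes the law of this residue by at most $\delta(u)$.
This operation fixes $O_0,\dots,O_{a-1}$ and replaces $O_a$ with an independent uniform digit.
Induction on $a$ gives $\Delta\bigl((O_1,\dots,O_{k/\ell-1})\bigr)\le k\delta(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nocutoff}]
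Let $\ell$ be large, and take $u$ from Lemma~\ref{lem:multiplier}, so that $\Lambda\le4^\ell$.
All terms $o(1)$ below refer to $\ell\to\infty$.
Let $s=12\ell$ and $k_0=\ell^4$, and write
\[
W_k=W_k^{[3]}\qquad\text{and}\qquad\beta(k)=\Delta\bigl((W_k+U)\bmod2^k\bigr).
\]
A prime on a random variable denotes an independent copy.
By Lemmas~\ref{lem:multiplier} and~\ref{lem:flat}, we have $\beta(\ell^5)=o(1)$ and $\Ent\bigl(W_{k_0}^{\{1,2\}}\bigr)\ge k_0-\ell-2$.
Lemma~\ref{lem:shift}, with $j=0$, therefore gives $a_0\in[k_0]$ such that
\begin{equation}\label{eq:eta}
\Delta(W_{k_0}+2^{a_0},W_{k_0})\le\eta,\qquad\text{where }\eta=C\ell^{-3/2}.
\end{equation}
Note that $s\eta=o(1)$.

\textit{Growth of $\beta$.}
We first show that
\begin{equation}\label{eq:doubling}
\beta(2k)\le2\beta(k)+s\eta\qquad\text{for }k\ge\ell^5.
\end{equation}
For $a\in[s]$, the $k_0$ consecutive columns starting at $k+a-a_0$ lie in $[2k]$.
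By \eqref{eq:eta}, it follows that $\Delta(W_{2k}+2^{k+a},W_{2k})\le\eta$.
Hence, by \eqref{eq:add-noise}, the law of $W_{2k}+U$ is within $s\eta$ of that of
\[
(W_k+U)+2^k(W_k'+U').
\]
Replacing $W_k'+U'$ with a uniform element of $[2^k]$ changes this law modulo $2^{2k}$ by at most $\beta(k)$.
The resulting law is invariant under translation by $2^k$, so its distance from uniform is $\beta(k)$.
This proves \eqref{eq:doubling}.

Next, we show that $\beta(k)\to1$ as $k\to\infty$ with $\ell$ fixed.
The function $\beta$ is non-decreasing, since $W_{k+1}\equiv W_k\pmod{2^k}$, so it is enough to consider $k=v^2$ with $v\to\infty$.
Write $W_k=\sum_{i<v}2^{iv}Y_i$, where the $Y_i$ are independent copies of $W_v$.
We have
\[
\E\,\e(Y_i/2^v)=\prod_{a=1}^v\varphi(2^{-a})\,\varphi(u2^{-a})\,\varphi(u^22^{-a}).
\]
This product tends to a limit $\kappa\ne0$, because $\varphi$ has no dyadic rational zeros and $1-\varphi(\theta)=O(\theta^2)$.
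Modulo one, the numbers $(W_k+U)/2^{(i+1)v}$ and $Y_i/2^v$ differ by at most $(\Lambda^3+2^s)2^{-v}$.
Consider the function
\[
f(y)=\frac1v\sum_{i<v}\e\bigl(y/2^{(i+1)v}\bigr)
\]
on $\Z/2^k\Z$.
By Chebyshev's inequality, $f(W_k+U)\to\kappa$ in probability.
Under the uniform distribution, the mean of $|f|^2$ is $1/v$.
Thus $\beta(k)\to1$.

\textit{The modulus.}
Let $k$ be the first of the numbers $\ell^5,2\ell^5,4\ell^5,\dots$ with $\beta(k)\ge1/8$.
Since $\beta(\ell^5)=o(1)$, we have $k\ge2\ell^5$.
Applying \eqref{eq:doubling} twice, we obtain
\begin{equation}\label{eq:tuned}
\beta(k)\ge\frac18\qquad\text{and}\qquad\beta(2k)\le\frac12+o(1).
\end{equation}
Let $m=2k$ and $q=P(2^m)=2^m+u$.
Then $\log q\sim m$ and $k_0=o(m)$.

\textit{The upper bound.}
Let $X=X_{3m+k_0}\bmod q$.
For $a\in[s]$, the number $i=k_0+a-a_0$ lies between $0$ and $m$, so \eqref{eq:summand} applies with this $i$, three rows, and $k_0$ columns.
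By \eqref{eq:eta}, we have $\Delta(X+2^{k_0+a},X)\le\eta$, and hence $\Delta(X+2^{k_0}\pi(U),X)\le s\eta$.
We now apply \eqref{eq:summand} with $i=k_0$, three rows, and $m$ columns, followed by Lemma~\ref{lem:unfold} with $A=\Lambda^3$.
By \eqref{eq:tuned}, this gives
\[
d_q(3m+k_0)\le s\eta+\Delta\bigl(\pi(W_m+U)\bigr)\le s\eta+\beta(m)+C\Lambda^42^{-s}\le\frac12+o(1).
\]

\textit{The lower bound.}
At time $3m+k$, the first $k$ columns have four rows and the remaining $k$ columns have three.
Thus $X_{3m+k}\bmod q$ has the law of $\pi\bigl(W_k^{[4]}+2^kW_k'\bigr)$.
Let
\[
Y=W_k^{[4]}+2^k(W_k'+U')+U.
\]
Adding independent noise cannot increase the distance from uniform, so Lemma~\ref{lem:unfold}, with $A=3\Lambda^4$, gives
\[
d_q(3m+k)\ge\Delta(\pi(Y))\ge\Delta(Y\bmod2^m)-C\Lambda^52^{-s}.
\]
The upper $k$ binary digits of $Y\bmod2^m$ form the residue $(W_k'+U'+z)\bmod2^k$, where
\[
z=\bigl\lfloor\bigl(W_k^{[4]}+U\bigr)/2^k\bigr\rfloor
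\]
is independent of $(W_k',U')$ and satisfies $|z|\le\Lambda^4+1$.
By \eqref{eq:box}, the distance of this residue from uniform is at least $\beta(k)-(\Lambda^4+1)2^{-s}$.
Since $\Lambda^52^{-s}\le4^{-\ell}$, we conclude from \eqref{eq:tuned} that $d_q(7m/2)\ge1/8-o(1)$.

For fixed $c\in(3,7/2)$ and large $\ell$, we have $3m+k_0\le c\log q\le7m/2$.
The two bounds in the theorem follow from the monotonicity of $d_q$.
If there were cutoff at time $\tau$ along a subsequence, then these bounds would force $\tau\sim c\log q$ for every such $c$, which is impossible.
\end{proof}

\end{document}
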